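\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\g}{\mathfrak{g}}

\begin{document}

\title{The Gelfand--Kirillov Problem for Quiver Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

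\subjclass[2020]{Primary 16S32, 16G20; Secondary 14E08, 16K40, 53D20}
\keywords{Quiver variety, Quantum Hamiltonian reduction, Gelfand--Kirillov conjecture, Weyl skew field, Schur root, Reflection functor, Darboux coordinates, Matrix invariants}

\begin{abstract}
We solve the Gelfand--Kirillov problem for quantized Nakajima quiver varieties. For every quiver, dimension vector, framing and quantization parameter for which the variety is non-empty, the skew field of fractions is a Weyl skew field. We also prove that every smooth Nakajima quiver variety with generic stability has birational Darboux coordinates. For divisible non-isotropic dimension vectors in the fundamental region, we identify the skew field with that of differential operators on a quotient of matrix tuples. It is a Weyl skew field when the divisibility is at most five.
\end{abstract}

\maketitle

\section{Introduction}

We classify quantized quiver varieties birationally, by means of the birational geometry of moduli of quiver representations. The method is as follows. A quiver variety $M$ is a Hamiltonian reduction of the cotangent bundle of a representation space $R$, and its quantization $A$ is the corresponding reduction of the algebra of differential operators on $R$. Reflection functors change $R$ without changing $M$ or $A$. We use them to reach a dimension vector whose general representation has only scalar endomorphisms. For a suitable stability, $M$ then contains the cotangent bundle of a moduli space $Y$ of representations, and $A$ embeds in the algebra $D(Y)$ of differential operators. A rank computation for modules of semi-invariants shows that this embedding is birational. Finally, the function field of $Y$ is known from Schofield's reduction to matrix normal form \cite{S2}, which is built from functors of the form $\Hom(T,-)$.

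Let $W_d$ be the $d$-th Weyl algebra over $\mb{C}$. Its skew field of fractions $K_d$ is called a \emph{Weyl skew field}. Gelfand and Kirillov \cite{GK} conjectured that the enveloping algebra of an algebraic Lie algebra has a Weyl skew field of fractions over a purely transcendental centre. They proved this for $\mathfrak{gl}_n$. The conjecture fails in general \cite{AOV}, even for simple Lie algebras \cite{Pr}, so the problem is to decide for which quantizations it holds.

Several families of quiver varieties have been treated. Conze's embedding \cite{Co} covers flag varieties. Futorny, Molev and Ovsienko \cite{FMO} covered finite $W$-algebras of type $A$. Rational Cherednik algebras are covered by the Dunkl embedding and the noncommutative Noether problem \cite{EG,EFOS}. Closest to our approach is Crawley-Boevey \cite{C1}, who used representations of extended Dynkin quivers to treat deformations of Kleinian singularities. To our knowledge the problem was open for general quivers. Our first result has no hypothesis on the quiver, which may be wild and may have loops.

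\begin{theorem}\label{T:GK}
Let $A_\lambda(\alpha)$ be the quantization, with any parameter $\lambda$, of a non-empty Nakajima quiver variety of dimension $2d$. Then
$$\Frac A_\lambda(\alpha)\cong K_d.$$
\end{theorem}

The same construction gives the classical statement.

\begin{theorem}\label{T:Darboux}
Let $M=M_\lambda^\theta(\alpha)$ be a non-empty Nakajima quiver variety of dimension $2d$, with $\theta$ generic and $\lambda$ arbitrary. Then $\mb{C}(M)$ is generated by functions $x_1,\dots,x_d,y_1,\dots,y_d$ in which the symplectic form is $\sum_i \mathrm{d}y_i\wedge \mathrm{d}x_i$.
\end{theorem}

Without a framing, the dimension vector may be divisible. The answer then involves the field of matrix invariants $Z_{h,q}(k)=k(\Mat_h^q)^{\PGL_h}$.

\begin{theorem}\label{T:div}
Let $\alpha$ lie in the fundamental region, with $\langle\alpha,\alpha\rangle<0$ and $h=\gcd(\alpha)\geqslant 2$. Put $q=1-\langle\alpha,\alpha\rangle/h^2$. For every $\lambda$, the quantum Hamiltonian reduction $A^0_\lambda(\alpha)$ is a noetherian domain, and
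$$\Frac A^0_\lambda(\alpha)\cong\Frac D\big(Z_{h,q}(\mb{C})\big).$$
This is a Weyl skew field if $h\leqslant 5$, and also if $h$ divides $420$ and $q$ is sufficiently large.
\end{theorem}

We do not decide the remaining pairs $(h,q)$. By Proposition \ref{P:converse}, a positive answer for such a pair would imply that $Z_{h,q}$ is stably rational in large characteristic. Note also that $\lambda$ is fixed in all our statements. We make no claim about Weyl group invariants in universal families of quantizations, which is the setting of the counterexamples in \cite{Pr}.

In Section \ref{S:basics} we recall the definitions and state the published results that we use. In Section \ref{S:Schur} we reduce to Schur roots. In Section \ref{S:chart} we construct the cotangent chart and prove Theorem \ref{T:Darboux}. Section \ref{S:fields} contains the comparison of skew fields, Proposition \ref{P:compare}, and the proof of Theorem \ref{T:GK}. Section \ref{S:div} deals with divisible dimension vectors.

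We work over $\mb{C}$, except in Proposition \ref{P:converse}. For a representation $N$ of a group $G$ and a character $\chi$, we write $N^\chi$ for the space of semi-invariants of weight $\chi$. Characters are written additively. All filtrations are ascending and exhaustive, and a filtration is \emph{positive} if its terms of negative index vanish. For a smooth irreducible affine variety $Y$, the algebra $D(\mb{C}(Y))$ is a localization of $D(Y)$. So $\Frac D(Y)$ depends only on the function field of $Y$.

\section{Basics on Quiver Varieties and Their Quantizations}\label{S:basics}

Let $Q$ be a finite quiver with vertex set $Q_0$ and arrow set $Q_1$. Its Euler form is
$$\langle\alpha,\beta\rangle=\sum_{i\in Q_0}\alpha_i\beta_i-\sum_{a\in Q_1}\alpha_{ta}\beta_{ha}.$$
We put $(\alpha,\beta)=\langle\alpha,\beta\rangle+\langle\beta,\alpha\rangle$ and $d(\alpha)=1-\langle\alpha,\alpha\rangle$. Let $e_i$ be the coordinate vector at $i$. If there is no loop at $i$, the reflection $s_i\alpha=\alpha-(\alpha,e_i)e_i$ preserves $d(\alpha)$. The \emph{fundamental region} consists of the non-zero dimension vectors with connected support such that $(\alpha,e_i)\leqslant0$ for all $i$.

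Fix a dimension vector $\alpha\neq0$, and put
$$R=\Rep_\alpha(Q),\qquad G=\Big(\prod_i\GL_{\alpha_i}\Big)\Big/\mb{C}^*,\qquad \g=\operatorname{Lie}G,\qquad \Lambda=(\g^*)^G.$$
The space $\Lambda$ is the complexification of the character lattice of $G$. We call $\alpha$ a \emph{Schur root} if some representation in $R$ has only scalar endomorphisms. Stability is understood in the sense of King \cite{Ki}.

\begin{proposition}\label{P:roots}\
\begin{enumerate}
\item \textup{(Kac \cite{Ka}; see also \cite[Section 2]{S2}.)} A vector $\alpha$ in the fundamental region is a Schur root, unless it is divisible and $\langle\alpha,\alpha\rangle=0$.
\item \textup{(Schofield \cite[Theorem 6.1]{S1}, King \cite{Ki}.)} If $\alpha$ is a Schur root, then $R$ has a $\theta$-stable point for some character $\theta$.
\item \textup{(Schofield \cite[Theorem 6.3]{S2}.)} If $\alpha$ is a Schur root, $h=\gcd(\alpha)$ and $q=d(\alpha/h)$, then $\mb{C}(R)^G\cong Z_{h,q}(\mb{C})$. In particular, this field is purely transcendental if $h=1$.
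\end{enumerate}
\end{proposition}

Each $\xi\in\g$ defines a vector field $\xi_R$ on $R$. The moment map $\mu:T^*R\to\g^*$ is given by $\mu(x,y)(\xi)=y(\xi_R(x))$. For $\lambda\in\Lambda$ and a $G$-stable affine open set $P\subseteq R$, put
$$N_\lambda(P)=D(P)\big/D(P)\{\xi_R-\lambda(\xi)\mid\xi\in\g\}.$$
We filter it by the order of differential operators. The space $N_\lambda(P)^G$ is an algebra, and $N_\lambda(P)$ is a $D(P)$-$N_\lambda(P)^G$-bimodule. The \emph{quantum Hamiltonian reduction} is $A^0_\lambda(\alpha)=N_\lambda(R)^G$.

Nakajima's varieties \cite{Na} depend on a quiver, a dimension vector $v$ and a framing $w$. Following \cite{C2}, we adjoin a vertex $\infty$ with $w_i$ arrows from $i$ to $\infty$. We call the new quiver $Q$, and extend $v$ to $\alpha$ by $\alpha_\infty=1$. We say that such an $\alpha$ is \emph{framed}.

A character $\theta$ is \emph{generic} if $G$ acts freely on $\mu^{-1}(0)^{\theta\text{-ss}}$. For framed $\alpha$, this holds outside a finite union of hyperplanes. For generic $\theta$, the \emph{Nakajima quiver variety} is
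$$M^\theta_\lambda(\alpha)=\mu^{-1}(\lambda)^{\theta\text{-ss}}/G.$$

We recall its quantization from \cite{BL}. Scaling the fibres of $T^*R$ induces a $\mb{C}^*$-action on $M=M_0^\theta(\alpha)$, and we use the topology of $\mb{C}^*$-stable open sets. Microlocalize $N_\lambda(R)$, restrict it to the semi-stable locus, push it forward to $M$, and take semi-invariants of weight $\chi$. This gives a sheaf $\mc{B}^\chi_\lambda$ with a complete and separated filtration. Its associated graded sheaf is the line bundle $\mc{O}(\chi)$ obtained by descent from $\chi$. The sheaf $\mc{A}_\lambda=\mc{B}^0_\lambda$ is a sheaf of algebras, and $\mc{B}^\chi_\lambda$ is a right $\mc{A}_\lambda$-module. Every operator in $D(R)^\chi$ defines a global section of $\mc{B}^\chi_\lambda$.

\begin{definition}
The \emph{quantized quiver variety} is the algebra $A_\lambda(\alpha)=\Gamma(M,\mc{A}_\lambda)$.
\end{definition}

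It coincides with $A^0_\lambda(\alpha)$ when $\mu$ is flat. This fact and the following ones are collected in \cite[Sections 2.1 and 2.2]{BL}. Irreducibility is due to Crawley-Boevey \cite{C2}. For the independence of $\theta$, see also \cite[Section 3]{BPW}. The reflection isomorphisms are due to Lusztig, Maffei \cite{Ma} and Nakajima, and their quantization is due to Losev \cite{Lo}.

\begin{proposition}\label{P:BL}
Let $\alpha$ be framed and $\theta$ generic. Suppose that the varieties $M_\lambda^\theta(\alpha)$ are non-empty, a condition independent of $\lambda$ and of the generic $\theta$.
\begin{enumerate}
\item $M_\lambda^\theta(\alpha)$ is smooth, irreducible and symplectic, of dimension $2d(\alpha)$. Its Poisson algebra of global functions is finitely generated and independent of $\theta$. The morphism from $M_\lambda^\theta(\alpha)$ to the spectrum of this algebra is projective and birational.
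\item $A_\lambda(\alpha)$ is independent of $\theta$, and $\gr A_\lambda(\alpha)=\mb{C}[M_0^\theta(\alpha)]$.
\item Let $i\neq\infty$ be a vertex without loops. Then $s_i\alpha$ is a framed dimension vector. For each $\lambda$ there are parameters $\lambda',\lambda''$ and a generic $\theta'$ such that
$$M^\theta_\lambda(\alpha)\cong M^{\theta'}_{\lambda'}(s_i\alpha),\qquad A_\lambda(\alpha)\cong A_{\lambda''}(s_i\alpha),$$
as symplectic varieties and as algebras respectively.
\end{enumerate}
\end{proposition}

By (1) and (2), $A_\lambda(\alpha)$ is a noetherian domain, so it has a skew field of fractions.

\section{Reduction to Schur Roots}\label{S:Schur}

A quiver variety can be non-empty although the general point of $R$ is decomposable. The field $\mb{C}(R)^G$ may then have the wrong transcendence degree, as in Example \ref{Ex:reflect} below. Reflections remove this difficulty. We do not reflect at $\infty$, so we need a small extension of Kac's result.

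\begin{lemma}\label{L:Schur}
Let $Q$ be any quiver, and let $\alpha$ have connected support. Suppose that $\alpha_o=1$ for some vertex $o$, and that $(\alpha,e_j)\leqslant0$ for all $j\neq o$. Then $\alpha$ is a Schur root.
\end{lemma}

\begin{proof}
We replace $Q$ by the support of $\alpha$ and use induction on the number of vertices. The case of one vertex is clear. If $(\alpha,e_o)\leqslant0$, then $\alpha$ is an indivisible vector in the fundamental region, and Proposition \ref{P:roots}(1) applies.

Suppose that $(\alpha,e_o)>0$. Since $\alpha_o=1$ and $Q$ is connected, exactly one arrow is incident to $o$. It joins $o$ to a vertex $o'\neq o$ with $\alpha_{o'}=1$. Delete $o$, and let $\alpha'$ be the restriction of $\alpha$. Its support is connected, and $(\alpha',e_j)=(\alpha,e_j)\leqslant0$ for $j\neq o,o'$. By induction, some representation of dimension $\alpha'$ has only scalar endomorphisms. Extend it to $Q$ by putting an isomorphism on the deleted arrow. This does not change the endomorphism ring.
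\end{proof}

\begin{proposition}\label{P:reduce}
It suffices to prove Theorems \ref{T:GK} and \ref{T:Darboux} when $\alpha$ is a framed Schur root, $\theta$ is generic, and $R$ has a $\theta$-stable point.
\end{proposition}

\begin{proof}
Suppose that $(\alpha,e_i)>0$ for some $i\neq\infty$. Then there is no loop at $i$. By Proposition \ref{P:BL}(3), we may replace $\alpha$ by $s_i\alpha$, which has a smaller sum of coordinates. After finitely many steps, $(\alpha,e_i)\leqslant0$ for all $i\neq\infty$.

The quiver variety is non-empty, so some point of $T^*R$ has trivial stabilizer in $G$. This forces the support of $\alpha$ to be connected. By Lemma \ref{L:Schur}, $\alpha$ is a Schur root.

By Proposition \ref{P:roots}(2), some $x\in R$ is stable for some character. King's criterion expresses the stability of $x$ by finitely many strict linear inequalities on the character. So $x$ is also stable for some generic character. By Proposition \ref{P:BL}(1) and (2), passing to this character changes neither the symplectic birational type of the variety nor the algebra.
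\end{proof}

\begin{example}\label{Ex:reflect}
Let $Q$ have arrows $2\to1\to\infty$ and $m\geqslant1$ further arrows $2\to\infty$. Take $\alpha_1=2$ and $\alpha_2=\alpha_\infty=1$, so that $d(\alpha)=m-1$. A general representation has the simple representation at $1$ as a direct summand. The field $\mb{C}(R)^G$ is that of $\mb{P}^m$, whose dimension exceeds $d(\alpha)$. The vector $s_1\alpha$ vanishes at $1$, and is the Schur root $(1,1)$ of the $m$-arrow Kronecker quiver. So $M^\theta_0(\alpha)\cong T^*\mb{P}^{m-1}$.
\end{example}

\section{A Cotangent Chart}\label{S:chart}

In this section $\alpha$ is any Schur root, $d=d(\alpha)$, and $\theta$ is a character for which $R$ has a stable point.

\begin{lemma}\label{L:chart}
There is a non-zero semi-invariant $s\in\mb{C}[R]$, whose weight $\chi$ is a positive multiple of $\theta$, such that $P=\{s\neq0\}$ has the following properties.
\begin{enumerate}
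\item $P\to Y:=P/G$ is a principal $G$-bundle. The variety $Y$ is smooth, irreducible and affine of dimension $d$, and $\mb{C}(Y)=\mb{C}(R)^G$.
\item Every character of $G$ is the weight of an invertible function on $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $G$ acts freely on the stable locus of $R$. By Luna's slice theorem, this locus is a principal bundle over a smooth open subset of the GIT quotient, of dimension $\dim R-\dim G=d$. A basis of the character lattice gives finitely many line bundles on this subset. They are all trivial on a smaller non-empty open set. The non-vanishing loci of semi-invariants of weight $n\theta$, for $n>0$, form a basis of affine open sets of the GIT quotient. Choose a non-empty one inside that open set.
\end{proof}

We keep $s,\chi,P$ and $Y$ from now on. Over $P$, the parameter $\lambda$ can be removed.

\begin{lemma}\label{L:untwist}
For every $\lambda\in\Lambda$ there are isomorphisms
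$$\big(\mu^{-1}(\lambda)\cap T^*P\big)/G\cong T^*Y,\qquad N_\lambda(P)^G\cong D(Y),$$
of symplectic varieties and of filtered algebras respectively.
\end{lemma}

\begin{proof}
For $\lambda=0$, these are the usual descriptions of the cotangent bundle and of the differential operators on the base of a principal bundle.

Let $f_1,\dots,f_r$ be invertible semi-invariants on $P$ whose weights form a basis of the character lattice. Each function $\xi_R(f_j)/f_j$ is constant, and the linear forms $\xi\mapsto\xi_R(f_j)/f_j$ form a basis of $\Lambda$. So there are $c_j\in\mb{C}$ such that
$$\omega=\sum_j c_j\,\frac{\mathrm{d}f_j}{f_j}$$
satisfies $\omega(\xi_R)=\lambda(\xi)$ for all $\xi\in\g$. The form $\omega$ is closed and $G$-invariant.

Translation by $\omega$ is therefore an equivariant symplectic automorphism of $T^*P$. It carries the zero fibre of $\mu$ onto the fibre over $\lambda$. Similarly, there is an equivariant filtered automorphism of $D(P)$ that fixes functions and sends each vector field $\partial$ to $\partial-\omega(\partial)$. It sends $\xi_R$ to $\xi_R-\lambda(\xi)$. This reduces both statements to $\lambda=0$.
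\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Darboux}]
We may assume the conditions of Proposition \ref{P:reduce}. Regard $s$ as a semi-invariant on $T^*R$. It shows that $T^*P$ consists of $\theta$-semi-stable points. By Lemma \ref{L:untwist}, the irreducible variety $M^\theta_\lambda(\alpha)$ has an open subset symplectically isomorphic to $T^*Y$.

Since $\alpha_\infty=1$, Proposition \ref{P:roots}(3) shows that $Y$ is rational. An isomorphism between open subsets of $Y$ and $\mb{A}^d$ lifts to a symplectic isomorphism between their cotangent bundles. The standard coordinates on $T^*\mb{A}^d$ are the required functions.
\end{proof}

\begin{example}\label{Ex:star}
Take a star with central dimension $5$, five leaves of dimension $2$, and the leaf $\infty$ of dimension $1$. This vector lies in the fundamental region, and $d=10$. For general $\lambda$, the quiver variety parametrizes Fuchsian systems of rank five with six poles and prescribed semisimple residue classes. Five residues have eigenvalue multiplicities $(3,2)$, and one has multiplicities $(4,1)$. By Theorem \ref{T:Darboux}, the twenty accessory parameters can be chosen as ten canonically conjugate pairs that generate the function field.
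\end{example}

\section{Comparison of Skew Fields}\label{S:fields}

Put $\mb{D}=N_\lambda(P)^G\cong D(Y)$. Restriction to the chart will embed our algebras in $\mb{D}$, and the embedding will be birational on associated graded algebras. We must show that it is itself birational. Matching principal symbols only approximates an operator by fractions, and the approximation need not terminate. We use semi-invariants to obtain an exact fraction.

\begin{lemma}\label{L:rank}
Let $A$ be a positively filtered algebra such that $\gr A$ is a commutative noetherian domain. Let $B$ be a positively filtered right $A$-module such that $\gr B$ is finitely generated of rank at most one. For any $a,b\in B$ there are $u,v\in A$, not both zero, with $au=bv$.
\end{lemma}

\begin{proof}
Otherwise $(u,v)\mapsto au-bv$ embeds $A^2$ in $B$. Give $A^2$ the induced filtration. Its associated graded module is a submodule of $\gr B$, so it is finitely generated of rank at most one. In particular the filtration is good.

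The support of the associated graded module, and its lengths at the minimal primes of that support, do not depend on the good filtration \cite[Appendix D.3]{HTT}. The standard filtration of $A^2$ gives length two at the zero ideal. This is a contradiction.
\end{proof}

\begin{proposition}\label{P:compare}
Let $A$ be as in Lemma \ref{L:rank}, and let $A\to\mb{D}$ be an injective homomorphism. Suppose that for every $n\geqslant0$ there are a module $B_n$ as in Lemma \ref{L:rank} and an $A$-linear map $B_n\to N_\lambda(P)^{n\chi}$ whose image contains the classes of all operators in $D(R)^{n\chi}$. Then $\Frac A=\Frac\mb{D}$.
\end{proposition}

\begin{proof}
Both algebras are noetherian domains, so $\Frac A\subseteq\Frac\mb{D}$. Let $z\in\mb{D}$. Since $G$ is reductive, $z$ is the class of an operator $\tilde z\in D(P)^G$. For large $n$, the operator $s^n\tilde z$ has polynomial coefficients. Then both $s^n\tilde z$ and $s^n$ belong to $D(R)^{n\chi}$.

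Choose $a,b\in B_n$ mapping to the classes of these two operators. By Lemma \ref{L:rank}, $au=bv$ for some $u,v\in A$, not both zero. In $N_\lambda(P)$ this reads
$$s^n\cdot zu=s^n\cdot v.$$
Since $s$ is invertible in $D(P)$, we get $zu=v$ in $\mb{D}$. If $u=0$, then $v=0$ because $A\to\mb{D}$ is injective. So $u\neq0$, and $z=vu^{-1}\in\Frac A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:GK}]
Assume the conditions of Proposition \ref{P:reduce}. Put
$$M=M_0^\theta(\alpha),\qquad A=A_\lambda(\alpha),\qquad B_n=\Gamma(M,\mc{B}_\lambda^{n\chi}),$$
so that $B_0=A$. Let $U\cong T^*Y$ be the affine open subset $(\mu^{-1}(0)\cap T^*P)/G$ of $M$.

We first identify the sections over $U$. Since $G$ acts freely on $P$, the moment map is smooth on $T^*P$. So
$$\gr N_\lambda(P)^{n\chi}=\mb{C}[\mu^{-1}(0)\cap T^*P]^{n\chi}=\Gamma(U,\mc{O}(n\chi)).$$
This space has no elements of negative degree. It contains $\gr\Gamma(U,\mc{B}^{n\chi}_\lambda)$, and the filtration on sections is separated, so that filtration is positive. The natural map
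$$N_\lambda(P)^{n\chi}\longrightarrow\Gamma(U,\mc{B}_\lambda^{n\chi})$$
is an isomorphism on associated graded spaces, hence an isomorphism.

Next, taking symbols embeds $\gr B_n$ in $\Gamma(M,\mc{O}(n\chi))$. Since $M$ is irreducible, this space embeds in $\Gamma(U,\mc{O}(n\chi))$. So the filtration of $B_n$ is positive, and restriction to $U$ is an injective map $B_n\to N_\lambda(P)^{n\chi}$. Its image contains the classes of all operators in $D(R)^{n\chi}$, because these operators define global sections. For $n=0$ we get an embedding $A\to\mb{D}$.

By Proposition \ref{P:BL}, $\gr A=\mb{C}[M]$ is a noetherian domain, and $M\to\Spec\mb{C}[M]$ is projective and birational. Projectivity shows that $\Gamma(M,\mc{O}(n\chi))$ is finitely generated over $\mb{C}[M]$. Birationality shows that it has rank one. So its submodule $\gr B_n$ is finitely generated of rank at most one.

Proposition \ref{P:compare} and Lemma \ref{L:untwist} now give $\Frac A\cong\Frac D(Y)$. By Proposition \ref{P:roots}(3), $Y$ is rational of dimension $d$. So this skew field is $K_d$.
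\end{proof}

\begin{example}
Let $\Gamma\subset\SL_2(\mb{C})$ be a non-trivial finite group, and let $\Gamma_n=\Gamma^n\rtimes S_n$. Consider the spherical subalgebra $eH_{1,c}e$ of the symplectic reflection algebra of $\Gamma_n$. For every $c$, it is a quantized quiver variety for the McKay quiver of $\Gamma$, with $v=n\delta$ and a one-dimensional framing at the extending vertex \cite{EGGO,Lo}. Here $\delta$ is the minimal imaginary root, and $d=n$. Applying Theorem \ref{T:GK} to $c$ and to $0$ gives
$$\Frac(eH_{1,c}e)\cong K_n\cong\Frac\big(W_n^{\Gamma_n}\big).$$
For $n=1$ this is the birational statement of \cite{C1}.
\end{example}

\section{Divisible Dimension Vectors}\label{S:div}

For divisible $\alpha$ we use the geometry of the moment map in place of a resolution.

\begin{lemma}[{\cite[Theorems 1.2 and 8.1]{C2}}]\label{L:CB}
Let $\alpha$ lie in the fundamental region, with $\langle\alpha,\alpha\rangle<0$ and no coordinate equal to $1$. Then $\mu^{-1}(0)$ is a reduced and irreducible complete intersection of codimension $\dim G$.
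\end{lemma}

Indeed, \cite[Theorem 8.1]{C2} lists the vectors in the fundamental region to which \cite[Theorem 1.2]{C2} does not apply. Each of them is isotropic or has a coordinate equal to $1$.

\begin{proof}[Proof of Theorem \ref{T:div}]
By Proposition \ref{P:roots}, $\alpha$ is a Schur root and Section \ref{S:chart} applies. Since $h\geqslant2$, Lemma \ref{L:CB} applies too. So $C=\mb{C}[\mu^{-1}(0)]$ is a domain. The symbols of the operators $\xi_R-\lambda(\xi)$, for $\xi$ in a basis of $\g$, form a regular sequence. Hence $\gr N_\lambda(R)=C$; see \cite[Section 2]{Ho}.

Put $A=A^0_\lambda(\alpha)$ and $B_n=N_\lambda(R)^{n\chi}$. Since $G$ is reductive, $\gr A=C^G$ and $\gr B_n=C^{n\chi}$. In particular $A$ is a noetherian domain. The map $\gr A\to\gr\mb{D}$ is restriction of functions to a non-empty open subset of $\mu^{-1}(0)$. It is injective, and therefore so is $A\to\mb{D}$.

Each homogeneous component of $\mb{C}[R^*]$ is dual to the corresponding component of $\mb{C}[R]$. So there is a non-zero semi-invariant $s'\in\mb{C}[R^*]$ of weight $-\chi$. It is non-zero in $C$, because $\mu^{-1}(0)$ contains $\{0\}\times R^*$. Multiplication by $(s')^n$ identifies $C^{n\chi}$ with an ideal of $C^G$. So $\gr B_n$ is finitely generated of rank at most one.

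By Proposition \ref{P:compare}, $\Frac A\cong\Frac D(Y)$. By Proposition \ref{P:roots}(3), $\mb{C}(Y)\cong Z_{h,q}(\mb{C})$. This proves the isomorphism.

Note that $q\geqslant2$. By a theorem of Procesi, $Z_{h,q}$ is purely transcendental over $Z_{h,2}$, of degree $(q-2)h^2$. The field $Z_{h,2}$ is rational for $h=2$ by Procesi, for $h=3,4$ by Formanek, and for $h=5$ by Belmans; see \cite[Section 1]{Be} for all these results. It is stably rational over $\mb{C}$ when $h$ divides $420$, by \cite{BB} and the coprime reduction of Katsylo and Schofield. For such $h$, the field $Z_{h,q}$ is therefore rational for large $q$. This proves the last assertion.
\end{proof}

\begin{example}
For the three-arrow Kronecker quiver and $\alpha=(h,h)$, we have $q=2$. So $\Frac A^0_\lambda(\alpha)\cong K_{h^2+1}$ for $2\leqslant h\leqslant5$ and every $\lambda$.
\end{example}

We end with a partial converse. The method, reduction to positive characteristic followed by passage to the centre, is due to Premet \cite{Pr}.

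\begin{proposition}\label{P:converse}
Suppose that the skew field in Theorem \ref{T:div} is isomorphic to $K_d$, where $d=d(\alpha)$. Then $Z_{h,q}(\overline{\mb{F}}_p)$ is stably rational for all but finitely many primes $p$.
\end{proposition}

\begin{proof}
The scheme of $q$-tuples generating $\Mat_h$ is a principal $\PGL_h$-bundle over a smooth $\mb{Z}$-scheme with geometrically integral fibres. Let $X$ be a non-empty affine open subset of this base. For a commutative ring $S$, let $\mc{D}_S$ be the algebra of crystalline differential operators on $X_S$. It is generated by functions and vector fields, and $\gr\mc{D}_S=\mc{O}(T^*X_S)$. By assumption there is an isomorphism $\phi:K_d\to\Frac\mc{D}_{\mb{C}}$.

Write the images of the $2d$ generators of $W_d$ as fractions in $\mc{D}_{\mb{C}}$. For each member $g$ of a finite generating set of $\mc{D}_{\mb{Z}}$, choose $a_g,b_g\in W_d$ with $a_g\neq0$ and
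\begin{equation}\label{eq:gen}
\phi(a_g)\,g=\phi(b_g).
\end{equation}
Write each $\phi(a_g)$ as a fraction too. All these data are defined over a finitely generated subring $S\subset\mb{C}$, which we may take to be smooth over $\mb{Z}$.

For large $p$, let $O$ be the localization of $S$ at a minimal prime over $p$. It is a discrete valuation ring with uniformizer $p$. Let $\kappa$ be its residue field. The algebra $\mc{D}_\kappa$ is a domain, so the $p$-adic order is a valuation on $\mc{D}_O$. It extends to $\Frac\mc{D}_O$, with residue skew field $\Frac\mc{D}_\kappa$. If $p$ is large enough, the finitely many non-zero numerators and denominators chosen above have order zero.

Put $k=\overline\kappa$. Reduction gives a homomorphism $\bar\phi:W_d(k)\to\Frac\mc{D}_k$ with $\bar\phi(a_g)\neq0$ for all $g$. By \eqref{eq:gen}, its image generates $\Frac\mc{D}_k$ as a skew field.

The algebra $W_d(k)$ is finite over its centre $E$, which is a polynomial ring in $2d$ variables. So $\Frac\mc{D}_k$ is finite-dimensional over the central subfield $\Frac\bar\phi(E)$. By \cite[Section 1.3]{BMR}, the centre of $\Frac\mc{D}_k$ is the function field of the Frobenius twist of $T^*X_k$, which has transcendence degree $2d$. Hence $\bar\phi$ is injective on $E$. Every non-zero ideal of the domain $W_d(k)$ meets $E$ non-trivially, so $\bar\phi$ is injective. It therefore induces an isomorphism of skew fields.

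Comparing centres, we see that the Frobenius twist of $T^*X_k$ is rational. This twist is isomorphic to $T^*X_k$, because $X_k$ is defined over $\mb{F}_p$. So $X_k\times\mb{A}^d$ is rational. Rationality is unchanged by extension of algebraically closed fields, so the same holds over $\overline{\mb{F}}_p$.
\end{proof}

\end{document}
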